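\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Tr}{\mathop{\mathsf{Tr}}\nolimits}
\newcommand{\Modfd}{\mathsf{Mod}_{\mathsf{fd}}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\TM}{\mathscr{T}}
\newcommand{\gpsi}{\overline{\psi}}
\newcommand{\gJ}{\overline{J}}
\newcommand{\tp}{\mathsf{t}_2}
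\newcommand{\Dfin}{\mathring{D}}
\newcommand{\rmkend}{\hfill$\triangledown$}

\title{Boundary transfer matrices from a single Drinfeld twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Appel and Vlaar proved that a cylindrical structure on a quasitriangular
bialgebra, together with a boundary gauge transformation, yields a ring
homomorphism from the Grothendieck ring to a coideal subalgebra. We give a
short proof directly from the axioms. The K-matrix and the twist automorphism
are absorbed into one Drinfeld twist, and multiplicativity follows from its
cocycle identity and the cyclicity of the trace. Three of the axioms of a
cylindrical structure are not needed, and periodic transfer matrices are the
case of the trivial twist.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Transfer matrices}

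A quasitriangular bialgebra $(A,R)$ has a commuting family of \emph{periodic
transfer matrices}, obtained by tracing the second leg of $R$ over
finite-dimensional modules. They define a ring homomorphism from the
Grothendieck ring $[\Modfd(A)]$ to $A$, which underlies the theory of
q-characters \cite{FR99}. In a Hopf algebra, quantum traces of
$R_{21}\cdot R$ give a second homomorphism, due to V.~Drinfeld \cite{Dri90},
with values in the centre.

For spin chains with boundaries, E.~Sklyanin \cite{Skl88} constructed
commuting two-row transfer matrices from a solution of the reflection equation
and a solution of its dual. Their factorization under fusion of auxiliary
spaces appears in \cite[Prop.~3]{AD04}. For quantum symmetric pairs of finite
type, S.~Kolb \cite{Kol20} extended Drinfeld's homomorphism by means of the
universal K-matrix of \cite{BK19}.

\subsection{The theorem of Appel and Vlaar}

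A.~Appel and B.~Vlaar placed the boundary constructions in a common framework
in \cite{AV24}. They start from a coideal subalgebra $B\subseteq A$, a
\emph{cylindrical structure} $(\psi,J,K)$ with tensor K-matrix
$\bbK\in B\ot A$, and a \emph{boundary gauge transformation} $g\in A^\times$.
Their main result \cite[Thm.~2.5.2]{AV24} states that the partial traces of
$(1\ot g)\cdot\bbK$ define a ring homomorphism $[\Modfd(A)]\to B$. Related
results for the q-Onsager algebra and its central extension are found in
\cite{BGL25,BG26}. We know of no other proof of the general theorem.

The proof in \cite{AV24} has three ingredients. The first is the gauge action
on cylindrical structures and tensor K-matrices \cite{AV22,AV25b}. The second
is the coproduct formula for $\bbK$, quoted from \cite{AV25b}. A direct check
of it uses the compatibility of $\psi$ with $J$, both coproduct formulae for
$R$, and the Yang--Baxter equation. The third is a computation with partial
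transposes.

\subsection{Present work}

We prove the theorem without quoting any property of cylindrical structures or
tensor K-matrices. The idea is to read the coproduct axiom for $K$ as an
equality between two expressions for one element:
\[
F=K_1^{-1}\cdot(\psi\ot\id)(R)\cdot K_1=(K\ot K)^{-1}\cdot J\cdot\Delta(K).
\]
By the first, $F$ is multiplicative in its second leg. By the second, it
satisfies the cocycle identity. With $h=gK$, we have
\[
(1\ot g)\cdot\bbK=(1\ot h)\cdot F_{21}\cdot R,
\]
so that $\psi$, $J$ and $K$ disappear from the problem. What remains is
Proposition~\ref{prop:twist}, a statement about $F$ and $h$ whose proof is one
chain of three equalities followed by a trace. It contains the periodic
transfer matrices ($F=1$) and Drinfeld's homomorphism ($F=R$) as well. The
argument does not use the two relations between $\psi$ and $J$, the
intertwining relation of $K$, the coideal property of $B$, or the formula for
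$(\Delta\ot\id)(R)$.

Several ingredients have precedents. The automorphism $\Ad(K^{-1})\circ\psi$,
which turns $R$ into $F$, is used in \cite{AV25b} for another purpose, namely
to prove that $\bbK$ is supported on $B$. Twists which are multiplicative in
their legs go back to \cite{Res90}. A.~Isaev, O.~Ogievetsky and P.~Pyatov
\cite{IOP99} treated RTT algebras and reflection equation algebras together by
means of a second R-matrix, and Proposition~\ref{prop:twist} is a universal
relative of their construction. Our trace step is Sklyanin's crossing
cancellation, written without transposes. The contribution of this note is the
reduction to $(F,h)$ and the use of the cocycle identity in place of the
structure theory of $\bbK$.

Section~\ref{sec:main} contains the entire proof. Section~\ref{sec:Hopf}
recovers the examples of \cite{AV24} given by dual K-matrices, including those
with a spectral parameter.

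\subsection{Notation}

Algebras are unital and defined over an arbitrary field $\bbF$. Subscripts
indicate tensor legs. For a bialgebra $A$ and $X\in A\ot A$, we set
\[
X_{12,3}=(\Delta\ot\id)(X),\qquad X_{1,23}=(\id\ot\Delta)(X),
\]
and other indices place the three factors in the corresponding legs. For an
automorphism $\psi$ of $A$, we set $X^\psi=(\psi\ot\id)(X)$. If $V$ is a
finite-dimensional module, $\Tr_V$ denotes its character, applied to the leg
which acts on $V$.

We write $\diamond$ for the product which is reversed in the second leg:
\[
(a\ot b)\diamond(c\ot d)=ac\ot db.
\]
Let leg $2$ act on $W$. Since $\Tr_W(byd)=\Tr_W(dby)$, any two-fold tensors
$P,Q,Y$ satisfy
\begin{equation}\label{cyclic}
\Tr_W\big(P_{12}\cdot Y_{02}\cdot Q_{12}\big)
=\Tr_W\big((P\diamond Q)_{12}\cdot Y_{02}\big).
\end{equation}

\section{Transfer matrices for quasitriangular bialgebras}\label{sec:main}

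In this section, we state the theorem, prove a version of it for a single
twist, and reduce the former to the latter.

\subsection{Cylindrical structures and the main theorem}

Let $A$ be a quasitriangular bialgebra \cite{Dri86}. Thus,
$R\in(A\ot A)^\times$ satisfies $R_{12,3}=R_{13}\cdot R_{23}$ and
\begin{equation}\label{R}
\Delta^{\mathsf{op}}(a)\cdot R=R\cdot\Delta(a)\quad(a\in A),
\qquad R_{1,23}=R_{13}\cdot R_{12}.
\end{equation}
The Grothendieck ring $[\Modfd(A)]$ of finite-dimensional modules is
commutative, because $R$ provides isomorphisms $V\ot W\simeq W\ot V$. Let
$B\subseteq A$ be a right coideal subalgebra.

\begin{definition}[{\cite{AV22,AV24}}]\label{def:cyl}
A \emph{cylindrical structure} on $(A,B)$ consists of an algebra automorphism
$\psi$ of $A$, an element $J\in(A\ot A)^\times$ with
$(\epsilon\ot\id)(J)=1=(\id\ot\epsilon)(J)$, and an element $K\in A^\times$,
subject to
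\begin{gather}
J_{12}\cdot J_{12,3}=J_{23}\cdot J_{1,23},\label{J}\\
J\cdot\Delta(K)=K_2\cdot R^\psi\cdot K_1,\label{K}\\
\bbK:=(R^\psi)_{21}\cdot K_2\cdot R\in B\ot A,\label{support}
\end{gather}
and to three further relations, which we shall not use:
\begin{gather*}
(\psi\ot\psi)\circ\Delta^{\mathsf{op}}=\Ad(J)\circ\Delta\circ\psi,\qquad
(\psi\ot\psi)(R_{21})=J_{21}\cdot R\cdot J^{-1},\\
\Ad(K)|_B=\psi|_B.
\end{gather*}
\end{definition}

For $g\in A^\times$, we abbreviate $\gpsi=\Ad(g)\circ\psi$ and
$\gJ=(g\ot g)\cdot J\cdot\Delta(g)^{-1}$.

\begin{definition}[{\cite[Def.~2.5.1]{AV24}}]
We call $g$ a \emph{boundary gauge transformation} if
\begin{equation}\label{bgt}
\gJ^{-1}\diamond R^{\gpsi}=1\qquad\text{on }V\ot W,
\text{ for all }V,W\in\Modfd(A).
\end{equation}
\end{definition}

In \cite{AV24}, the condition reads
$\gJ=((((R^{\gpsi})^{\tp})^{-1})^{\tp})^{-1}$ on $V\ot W$, where $\tp$ is
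transposition in $W$. It is the same condition, since
$(P\diamond Q)^{\tp}=P^{\tp}\cdot Q^{\tp}$.

\begin{theorem}[{\cite[Thm.~2.5.2]{AV24}}]\label{thm:main}
For every cylindrical structure $(\psi,J,K)$ on $(A,B)$ and every boundary
gauge transformation $g$, the formula
\[
\TM^{(V)}=\Tr_V\big((1\ot g)\cdot\bbK\big)
\]
defines a ring homomorphism $\TM\colon[\Modfd(A)]\to B$. In particular, the
elements $\TM^{(V)}$ commute with each other.
\end{theorem}

\subsection{The transfer matrix of a twist}

The following result involves neither a K-matrix nor an automorphism.

\begin{prop}\label{prop:twist}
Suppose that $F\in(A\ot A)^\times$ and $h\in A^\times$ satisfy
\begin{enumerate}
\item[(a)] $F_{12}\cdot F_{12,3}=F_{23}\cdot F_{1,23}$;
\item[(b)] $F_{1,23}=F_{13}\cdot F_{12}$;
\item[(c)] $\big(\Delta(h)\cdot F^{-1}\big)\diamond F=h\ot h$ on $V\ot W$,
for all $V,W\in\Modfd(A)$.
\end{enumerate}
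Then $\TM^{(V)}=\Tr_V(h_2\cdot F_{21}\cdot R)$ defines a ring homomorphism
$[\Modfd(A)]\to A$.
\end{prop}

\begin{proof}
Set $L=F_{21}\cdot R$. In $A^{\ot3}$, with legs labelled $0,1,2$, we have
\begin{equation}\label{chain}
\begin{aligned}
F_{12}\cdot L_{0,12}=F_{12}\cdot F_{12,0}\cdot R_{02}\cdot R_{01}
&=F_{20}\cdot F_{1,20}\cdot R_{02}\cdot R_{01}&&\text{by (a)}\\
&=F_{20}\cdot R_{02}\cdot F_{1,02}\cdot R_{01}&&\text{by \eqref{R}}\\
&=L_{02}\cdot F_{12}\cdot L_{01}&&\text{by (b)}.
\end{aligned}
\end{equation}
Multiply on the left by $P_{12}$, where $P=\Delta(h)\cdot F^{-1}$, and trace
legs $1$ and $2$ over $V$ and $W$. By \eqref{cyclic} and (c),
\begin{align*}
\TM^{(V\ot W)}&=\Tr_V\Tr_W\big(P_{12}\cdot L_{02}\cdot F_{12}\cdot L_{01}\big)\\
&=\Tr_V\Tr_W\big(h_2\cdot L_{02}\cdot h_1\cdot L_{01}\big)
=\TM^{(W)}\cdot\TM^{(V)}.
\end{align*}
Characters are additive on short exact sequences, so $\TM$ descends to the
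commutative ring $[\Modfd(A)]$, where it is therefore multiplicative. Finally,
$\TM^{(\bbF)}=(\id\ot\epsilon)(h_2\cdot L)$ is invertible and idempotent,
hence equal to $1$.
\end{proof}

\subsection{Removing the K-matrix}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $h=gK$ and, using \eqref{K},
\[
F=K_1^{-1}\cdot R^\psi\cdot K_1=(K\ot K)^{-1}\cdot J\cdot\Delta(K).
\]
We check the hypotheses of Proposition~\ref{prop:twist}.
\begin{enumerate}\itemsep1mm
\item[(a)] By the second expression for $F$, this is \eqref{J} multiplied by
$(K\ot K\ot K)^{-1}$ on the left and by the iterated coproduct of $K$ on the
right.
\item[(b)] By the first expression, this is $R_{1,23}=R_{13}\cdot R_{12}$ with
$\Ad(K^{-1})\circ\psi$ applied to the first leg.
\item[(c)] The two expressions give $F=h_1^{-1}\cdot R^{\gpsi}\cdot h_1$ and
$\Delta(h)\cdot F^{-1}=\gJ^{-1}\cdot(h\ot h)$. Hence
\[
\big(\Delta(h)\cdot F^{-1}\big)\diamond F
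=\big(\gJ^{-1}\diamond R^{\gpsi}\big)\cdot(h\ot h),
\]
so that (c) is exactly \eqref{bgt}.
\end{enumerate}
Since $h_2\cdot F_{21}\cdot R=g_2\cdot\bbK$, the homomorphism of
Proposition~\ref{prop:twist} is the required one. Its values lie in $B$ by
\eqref{support}.
\end{proof}

\begin{remarks}\hfill
\begin{enumerate}\itemsep1mm
\item For $F=1$, condition (c) holds whenever $h$ is group-like, and
$\TM^{(V)}=\Tr_V(h_2\cdot R)$ is the periodic transfer matrix. In general, (c)
is the group-like condition $(\Delta(h)\cdot F^{-1})\cdot F=h\ot h$ with one
product replaced by $\diamond$.
\item When $F$ comes from a cylindrical structure, \eqref{chain} is the
coproduct formula of \cite{AV25b} for $\bbK$, in the gauge where $K=1$.\rmkend
\end{enumerate}
\end{remarks}

\section{Transfer matrices for Hopf algebras}\label{sec:Hopf}

In this section, we obtain the principal examples of \cite{AV24} from the
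antipode axiom. Nothing in Section~\ref{sec:main} depends on what follows.

\subsection{Dual K-matrices}

The next lemma is the usual crossing symmetry, cf.~\cite[Sec.~5.2]{FR92},
expressed through the product $\diamond$.

\begin{lemma}\label{lem:antipode}
Let $H$ be a Hopf algebra with bijective antipode $S$, and $C$ an algebra. If
$X\in(C\ot H)^\times$ satisfies $X_{1,23}=X_{13}\cdot X_{12}$, then
\[
(\id\ot S^2)(X^{-1})\diamond X=1.
\]
The same holds for formal power series with coefficients in $C\ot H$.
\end{lemma}

\begin{proof}
The element $(\id\ot\epsilon)(X)$ is invertible and idempotent, so it equals
$1$. Apply the maps $a\ot b\mapsto S^{-1}(b)a$ and $a\ot b\mapsto aS(b)$ to
the last two legs of $X_{13}\cdot X_{12}=X_{1,23}$. The antipode axiom gives
$(\id\ot S^{-1})(X)\cdot X=1$ and $(\id\ot S)(X)\diamond X=1$, respectively.
The first identity shows that $(\id\ot S)(X)=(\id\ot S^2)(X^{-1})$.
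\end{proof}

Assume that $A$ is a Hopf algebra with a group-like element $D$ such that
$\Ad(D)=S^2$, as is the case when $A$ is balanced.

\begin{corollary}[{\cite[Props.~3.4.1, 3.5.1]{AV24}}]
Let $(\psi,J,K)$ be a cylindrical structure on $(A,B)$, and $K'\in A^\times$
any solution of \eqref{K}. Then Theorem~\ref{thm:main} applies to
$g=D\cdot(K')^{-1}$.
\end{corollary}

\begin{proof}
By \eqref{K} for $K'$, we have
$\Delta(g)\cdot J^{-1}=g_1\cdot\Ad(D_2)\big((R^\psi)^{-1}\big)\cdot g_2$. That
is, $\gJ^{-1}=(\id\ot S^2)(X^{-1})$ with $X=R^{\gpsi}$, and
Lemma~\ref{lem:antipode} gives \eqref{bgt}.
\end{proof}

The structure $(\psi,J,K)=(\id,R,1)$ on $(A,A)$, with $K'=1$, has $F=R$ and
$h=D$. It yields Drinfeld's homomorphism.

\subsection{Spectral parameters}

Let $(U_q(\mathfrak g),U_q(\mathfrak k))$ be a quantum symmetric pair of
untwisted affine type over $\bbF=\overline{\mathbb C(q)}$. Let $\cC$ be the
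category of finite-dimensional type-$\mathbf 1$ $U_q(\mathfrak g')$-modules,
and $E$ the algebra of endomorphisms of the forgetful functor on weight
$U_q(\mathfrak k)$-modules. We use the grading shift $\Sigma_z$ of
\cite[Sec.~6.3]{AV24}, which multiplies a vector of weight $\lambda$ by
$z^{s(\lambda)}$. We set $R(z)=(\id\ot\Sigma_z)(R)$, and write $V^\psi$ and
$V(a)$ for the pullbacks of $V$ along $\psi$ and $\Sigma_a$.

Here the individual factors of $\bbK$ need not act on
$U_q(\mathfrak k)$-modules. As in \cite{AV24}, we therefore take as input the
spectral K-matrices of \cite[Sec.~4]{AV25a} and \cite[Sec.~6.4]{AV25b}. These
are series
\[
K_V(z)\in\End(V)((z))^\times,\qquad\bbK_V(z)\in(E\ot\End(V))((z)),
\]
which are natural in $V\in\cC$ and equal to $1$ on the trivial module.
Replacing $V$ by $V(a)$ replaces $z$ by $az$. For some invertible operator $J$
on $V\ot W$, they satisfy
\begin{align}
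K_{V\ot W}(z)&=J^{-1}\cdot K_W(z)_2\cdot R_{V^\psi,W}(z^2)\cdot K_V(z)_1,
\label{Kz}\\
\bbK_{V\ot W}(z)&=J_{12}^{-1}\cdot\bbK_W(z)_{02}\cdot
R_{V^\psi,W}(z^2)_{12}\cdot\bbK_V(z)_{01}.\label{TKz}
\end{align}

The square of the antipode multiplies a vector of weight $\lambda$ by
$q^{-2(\rho,\lambda)}$. Choose $c\in\bbF^\times$ such that the character
$\lambda\mapsto q^{-2(\rho,\lambda)}c^{-2s(\lambda)}$ is trivial on the null
root $\delta$, and extend it from the finite root lattice to the finite weight
lattice. The extension is a group-like operator $\Dfin$ on $\cC$ such that
$S^2=\Ad(\Dfin)\circ\Sigma_{c^2}$. Set
\[
g_V(z)=\Dfin_V\cdot K_V(cz)^{-1}.
\]

\begin{theorem}[{\cite[Thm.~6.7.1]{AV24}}]
The formula $\TM^{(V)}(z)=\Tr_V\big(g_V(z)\cdot\bbK_V(z)\big)$ defines a ring
homomorphism $[\cC]\to E((z))$. Moreover, $\TM^{(V)}(y)$ and $\TM^{(W)}(z)$
commute for all $V,W\in\cC$.
\end{theorem}

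\begin{proof}
Let $X$ be the series $R(z^2)$ with its first leg acting on $V^\psi$. Its
coefficients lie in $\End(V)\ot H$, where $H$ is the quantum loop algebra
extended by the group-like elements indexed by the finite weight lattice. By
\eqref{Kz}, on $V\ot W$ we have
\[
P:=g_{V\ot W}(z)\cdot J^{-1}=g_V(z)_1\cdot(\id\ot S^2)(X^{-1})\cdot g_W(z)_2.
\]
Thus $P\diamond X=g_V(z)\ot g_W(z)$ by Lemma~\ref{lem:antipode}, and
\eqref{TKz} and \eqref{cyclic} give
$\TM^{(V\ot W)}(z)=\TM^{(W)}(z)\cdot\TM^{(V)}(z)$. Additivity follows from
naturality, and $\TM^{(\bbF)}(z)=1$. Since $[\cC]$ is commutative \cite{FR99},
we obtain a ring homomorphism.

In particular, $\TM^{(V)}(z)$ commutes with $\TM^{(W(a))}(z)=\TM^{(W)}(az)$.
If $t^V_m$ denotes the coefficient of $z^m$ in $\TM^{(V)}(z)$, then for each
$N$ the finite sum $\sum_{m+n=N}a^n[t^V_m,t^W_n]$ vanishes for all
$a\in\bbF^\times$. Hence every $[t^V_m,t^W_n]$ is zero.
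\end{proof}

\begin{remark}
In the notation and normalization of \cite{AV24}, we have $c=p^{-1}$. The dual
K-matrix is printed there with $K(pz)$ in place of $K(p^{-1}z)$. This appears
to be a misprint, since the crossing relation \cite[Lem.~6.3.1]{AV24} also
leads to $p^{-1}$.\rmkend
\end{remark}

\end{document}
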